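# Existence and uniqueness of discrete localities

Claude

*Autonomous unpublished manuscript*

## Introduction

The groups of classical interest have Sylow $p$-subgroups of three kinds. In a finite group they are finite. In a compact Lie group, or an algebraic group in characteristic other than $p$, they are finite extensions of $p$-tori. In an algebraic group in characteristic $p$ they are nilpotent of finite exponent, and usually of infinite rank.

For the first two kinds the $p$-local theory rests on one theorem: a saturated fusion system has a centric linking system, and has only one. The discrete localities of Chermak and Gonzalez [CG] were designed to accommodate all three kinds, along with any exotic structures that may resemble them. It is then natural to ask whether the existence and uniqueness theorem survives, and whether the axioms admit Sylow subgroups of some fourth kind. This paper addresses both questions.

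Here is an outline. Let $S$ be a countable, locally finite $p$-group. A fusion system $\mathcal F$ on $S$ is *finite-dimensional* if its morphisms extend to the members of an invariant lattice of subgroups of finite height, as happens in every discrete locality. It is *saturated* if it satisfies the usual Sylow and extension axioms, with countable, locally finite automorphism groups. It is *continuous* if it also satisfies the third axiom of Broto, Levi and Oliver [BLO3], by which morphisms are recognized on finite subgroups. Precise definitions are in section 1. We prove the following, for every prime $p$ and every saturated, finite-dimensional $\mathcal F$.

**(I)** (Theorem 4.4.) *If $\mathcal F$ is continuous, or more generally if $S$ is virtually nilpotent, then there is a centric linking locality on $\mathcal F$. It is unique up to an isomorphism which is the identity on $S$.*

**(II)** (Theorem 5.2.) *Under the same hypothesis, if $O_p(\mathcal F)=1$ then $S$ has a subgroup $UT$ of finite index, where $U$ is strongly closed and nilpotent of finite exponent, $T$ is a $p$-torus, and $[U,T]=1$. If also $1$ and $S$ are the only strongly closed subgroups, then $S$ is of one of the three classical kinds.*

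**(III)** (Theorem A.1.) *Without that hypothesis both assertions of (I) can fail, even when $S$ is metabelian, hypercentral, and of finite exponent.*

The hypothesis covers all saturated fusion systems over discrete $p$-toral groups. It also covers all the groups in [CG, Theorem A.1], namely the homomorphic images of linear groups over the algebraic closure of a finite field of any characteristic. For these groups we deduce in section 6 an analogue of the Martino–Priddy conjecture: the fusion system determines the $p$-completed classifying space. The examples in (III) show that the normalizer-increasing property, which [CG] proposes for the further development of the theory, is not enough. They have $O_p(\mathcal F)\neq1$, and we do not know whether $O_p(\mathcal F)=1$ already forces $S$ to be virtually nilpotent.

For finite $S$, (I) is Chermak's theorem [Ch1]. Oliver [O1] recast the proof in terms of higher limits, and Glauberman and Lynd [GL] removed its dependence on the classification of finite simple groups. Levi and Libman [LL] extended the theorem to discrete $p$-toral groups (see also Molinier [Mo]). As far as we know, that is the most general earlier result. The fusion systems of given discrete localities are studied in [Ch2]. Statement (II) is analogous to the theorem of Borovik and Poizat [BP] on Sylow $2$-subgroups of groups of finite Morley rank.

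The earlier proofs filter the centric subgroups by means of the Thompson subgroup, and so they need a notion of order for abelian subgroups. No such notion is available once $S$ has infinite elementary abelian subgroups. We show instead, by a norm argument, that there is a canonical subgroup $U$, with $S/U$ discrete $p$-toral, such that only the overgroups of $U$ contribute to the obstruction groups. On these we use a relative form of Chermak's filtration, and reduce to the key proposition of [O1] and [GL] on finite groups. The classification is not used.

As for notation, mappings are written to the right of their arguments, and $c_g$ is the map $x\mapsto x^g=g^{-1}xg$. The terminology for partial groups and localities is that of [CG].

## Section 1: Finite-dimensional fusion systems

All $p$-groups, other than coefficient modules, are countable and locally finite. A $p$-group is *toral* if it is discrete $p$-toral, that is, if it has a $p$-torus $(\mathbb Z/p^\infty)^r$, $r\ge0$, of finite index. Subgroups, quotients and extensions of toral groups are toral. If $P$ is toral then every torsion subgroup of $Out(P)$ is finite [BLO3, 1.3 and 1.5].

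Let $G$ be a countable, locally finite group. A *Sylow subgroup* of $G$ is a maximal $p$-subgroup $R$ which contains a conjugate of every $p$-subgroup. A *framing* of $G$ is an ascending sequence of finite subgroups $G_n$ with union $G$. It is *adapted* to $R$ if $R\cap G_n\in Syl_p(G_n)$ for all $n$. Adapted framings exist: in any framing, the union of a nested sequence of Sylow subgroups is a maximal $p$-subgroup of $G$, and hence is conjugate to $R$.

A *fusion system* on a $p$-group $S$ is a category of injective homomorphisms between the subgroups of $S$ which contains the conjugation maps by elements of $S$, and which is closed under restriction and under inversion of isomorphisms.

**Definition 1.1.** A fusion system $\mathcal F$ on $S$ is *finite-dimensional* if there is a set $\Omega$ of subgroups of $S$, called the *closed* subgroups, such that:

1. $S\in\Omega$, $\Omega$ is closed under intersections and $\mathcal F$-conjugacy, and the lengths of chains in $\Omega$ are bounded.
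2. Each $\mathcal F$-morphism $X\to S$ extends in $\mathcal F$ to the smallest closed subgroup $X^\star$ containing $X$.

Fix such an $\Omega$, and let $dim(X)$ be the greatest length of a chain in $\Omega$ ending at $X^\star$. If $\phi$ is defined on $X^\star$ then $X^\star\phi=(X\phi)^\star$, so dimension is $\mathcal F$-invariant. Every $X$ has a finite subgroup $X_0$ with $X_0^\star=X^\star$. The definition abstracts the properties of $\Omega_S(\mathcal L)$ established in [CG, 2.11–2.15].

**Definition 1.2.** A subgroup $P$ of $S$ is *receptive* if each $\mathcal F$-isomorphism $\phi:Q\to P$ extends in $\mathcal F$ to
$$N_\phi=\{x\in N_S(Q)\mid \phi^{-1}c_x\phi\in Aut_S(P)\}.$$
It is *extremal* if, in addition, $Aut_S(P)$ is a Sylow subgroup of $Aut_{\mathcal F}(P)$. It is *centric* if $C_S(Q)\le Q$ for all $Q\in P^{\mathcal F}$.

The system $\mathcal F$ is *saturated* if each group $Aut_{\mathcal F}(P)$ is countable and locally finite and each subgroup has an extremal $\mathcal F$-conjugate. It is *continuous* if a homomorphism $P\to S$ lies in $\mathcal F$ whenever all its restrictions to finite subgroups do.

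This is the form of the saturation axioms due to Roberts and Shpectorov [RS].

**Example 1.3.** (a) A saturated fusion system over a toral group, in the sense of [BLO3], is saturated and continuous in our sense. It is finite-dimensional via the subgroups $P^\bullet$ of [BLO3, section 3].

(b) Let $\mathbb G_p$ be the class of countable, locally finite groups $G$ having a maximal $p$-subgroup $S$ such that chains of intersections of conjugates of $S$ have bounded length. Those intersections which lie in $S$ make $\mathcal F_S(G)$ finite-dimensional. In every subgroup of $G$ the maximal $p$-subgroups are Sylow subgroups, and they map onto Sylow subgroups of quotients [CG, 3.12 and 3.13].

Each subgroup of $S$ therefore has a conjugate $P\le S$ such that $N_S(P)$ is Sylow in $N_G(P)$, and then $Aut_S(P)$ is Sylow in $Aut_G(P)$. If $\phi=c_g:Q\to P$ is an isomorphism then $(N_\phi)^g\le N_S(P)C_G(P)$, so $(N_\phi)^{gc}\le N_S(P)$ for some $c\in C_G(P)$. Thus $P$ is extremal, and $\mathcal F_S(G)$ is saturated.

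**Proposition 1.4.** *If $\mathcal F$ is saturated, finite-dimensional and continuous, then $S$ is virtually nilpotent.*

*Proof.* The set $\Omega$ is countable, since each member is the closure of a finite subgroup. Every morphism extends to an isomorphism of closed subgroups, so each set $Hom_{\mathcal F}(P,S)$ is countable.

Suppose that $S$ has an infinite descending chain of centralizers. There are then elements $x_n,y_n$ with $[x_n,y_n]\ne1$, and with $[x_m,y_n]=1$ for $m>n$. Set $P_n=\langle y_1,\dots,y_n\rangle$ and $P=\bigcup P_n$. For any sequence $(\epsilon_n)$ of zeros and ones, the maps on the groups $P_n$ given by conjugation by $x_n^{\epsilon_n}\cdots x_1^{\epsilon_1}$ are compatible. By continuity they define a morphism on $P$. Distinct sequences give distinct morphisms, contrary to countability.

So $S$ has the minimal condition on centralizers. By Bryant's theorem [Br], a periodic, locally nilpotent group with that property is virtually nilpotent. ∎

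*From here through section 5, $S$ is virtually nilpotent and $\mathcal F$ is a saturated, finite-dimensional fusion system on $S$.* We fix a nilpotent normal subgroup $N$ of finite index in $S$.

**Lemma 1.5.**

(a) *$S$ is hypercentral. In particular, $P<Q\le S$ implies $P<N_Q(P)$.*

(b) *A section of $S$ which is not toral has an infinite elementary abelian normal subgroup.*

(c) *Let $V$ be an abelian section of $S$ normalized by $R\le S$. Then $R/C_R(V)$ contains no non-trivial $p$-torus. If $V$ is elementary abelian then the $\ell$-fold commutator $[V,R;\ell]$ is trivial, where $\ell$ depends only on $S$.*

*Proof.* A finite $p$-group acting on a non-trivial abelian $p$-group has a non-trivial fixed point. So each non-trivial quotient of $S$ has non-trivial center, and (a) holds.

It follows that a maximal abelian normal subgroup $A$ of a section $X$ is self-centralizing. If $A$ has only finitely many elements of order $p$ then $A$ is toral, and $X/A$ is finite as it is a torsion subgroup of $Aut(A)$. This gives (b).

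Let $N$ have class $c$ and index $e$. The series $[V,R\cap N;i]$ has length at most $c$, and $R$ acts on its factors through a group of order at most $e$. So we may take $\ell=ce$. A $p$-torus in $R/C_R(V)$ lies in the image of $R\cap N$, and hence stabilizes this series. If a divisible group centralizes $V_1\le V$ and $V/V_1$, then for $v\in V$ the map $t\mapsto[v,t]$ is a homomorphism with image of finite exponent, and so is trivial. Induction on the length of the series completes (c). ∎

**Lemma 1.6.** *Let $Q$ be a hypercentral $p$-group and let $P\le Q$ with $C_Q(P)\le P$. An automorphism $\beta$ of $Q$ which has finite order prime to $p$ and centralizes $P$ is trivial.*

*Proof.* Set $X=C_Q(\beta)$ and let $x\in N_Q(X)$. Then $x\beta=zx$ with $z\in C_Q(X)\le X$. So $x\beta^n=z^nx$ for all $n$, and $z=1$. Thus $X=N_Q(X)$, and $X=Q$. ∎

**Lemma 1.7.**

(a) *Let $P$ be extremal and let $Q\in P^{\mathcal F}$. There is a morphism $\chi:N_S(Q)\to N_S(P)$ with $Q\chi=P$. In particular, $P$ is centric if $C_S(P)\le P$.*

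(b) *Centric subgroups are receptive.*

(c) *Let $P\le Q\le S$ with $P$ centric. If $\phi,\phi'\in Hom_{\mathcal F}(Q,S)$ agree on $P$, then $\phi'=c_z\phi$ for some $z\in Z(P)$.*

*Proof.* (a) Some isomorphism $Q\to P$ carries $Aut_S(Q)$ into the Sylow subgroup $Aut_S(P)$, and it extends to $N_S(Q)$.

(b) Let $\phi:R\to Q$ be an isomorphism with $Q$ centric, and take $P$ and $\chi$ as in (a). Then $\phi\chi$ extends to a morphism $\theta$ on $N_\phi$. Its image lies in $(N_S(Q)\chi)C_S(P)=N_S(Q)\chi$, so $\theta\chi^{-1}$ extends $\phi$.

(c) Suppose first that $Q\phi=Q\phi'$. By 1.6, $\phi'\phi^{-1}$ is a $p$-element of $Aut_{\mathcal F}(Q)$. Some isomorphism $\chi$ from $Q$ to an extremal subgroup therefore carries it to $c_s$, with $s\in S$. Then $s\in C_S(P\chi)=Z(P)\chi$, as required.

The equality $Q\phi=Q\phi'$ holds if $Q=P^\star$. It also holds if $P\trianglelefteq Q$, since both images then contain $C_S(P\phi)$ and induce the same group of automorphisms on $P\phi$. In general we may assume that $Q$ is closed. We pass from $P$ to $Q$ by alternately taking closures and normalizers in $Q$. This takes finitely many steps, and at each step $\phi'$ is adjusted by an element of $Z(P)$. ∎

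The next lemma is the form of Alperin's fusion theorem that we need.

**Lemma 1.8.** *Let $\mathcal E$ be a fusion system on $S$ which is properly contained in $\mathcal F$ and contains $Aut_{\mathcal F}(S)$. Then there is a closed, centric, extremal subgroup $E$ such that $H=Out_{\mathcal E}(E)$ is a proper subgroup of $G=Out_{\mathcal F}(E)$, and such that $N_G(X)\le H$ whenever $1\ne X\le Out_S(E)$.*

*Proof.* Among the closed subgroups which are the domain of a morphism not in $\mathcal E$, choose one of largest dimension, and let $E$ be an extremal conjugate of it. Then $E<S$. Every morphism defined on a proper overgroup of a conjugate of $E$ lies in $\mathcal E$. By 1.5(a) and 1.7(a), all members of $E^{\mathcal F}$ are then $\mathcal E$-conjugate, and so $H\ne G$.

Every $\mathcal F$-automorphism of $E$ extends to $EC_S(E)$. Hence $C_S(E)\le E$, and $E$ is centric. An automorphism whose class normalizes $X$ extends to the preimage of $X$ in $N_S(E)$, and so lies in $\mathcal E$. ∎

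If $X\le S$ has a closed normal subgroup with toral quotient, then it has a smallest one, which we denote by $u(X)$. This applies in particular to every closed $X$. Set
$$U=u(S).$$

**Lemma 1.9.**

(a) *$U^{\mathcal F}=\{U\}$.*

(b) *If $P$ is closed and $N_S(P)/P$ is toral, then $U\le P$.*

*Proof.* The group $u(U)$ is normal in $S$ with toral quotient, so $u(U)=U$. If $U'\in U^{\mathcal F}$ then also $u(U')=U'$. As $U'/(U'\cap U)$ is toral we get $U'\le U$, and equality holds by dimension. This proves (a).

In (b), set $W=u(P)$ and $R=N_S(W)$. Then $N_S(P)/W$ is toral. Suppose that $R/W$ is not, and let $A$ be an infinite elementary abelian normal subgroup of $R/W$. By 1.5(c), $P/W$ acts on $A$ through a finite group. So $C_A(P)$ is an infinite elementary abelian subgroup of $N_S(P)/W$, which is impossible.

Thus $R/W$ is toral, and it follows that $u(R)=W$. Then $N_S(R)$ normalizes $W$. Hence $R=S$ by 1.5(a), and $U=W\le P$. ∎

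For $U\le P\le S$, let $P^\circ$ be the preimage in $P$ of the maximal $p$-torus of $P/U$.

**Lemma 1.10.** *The indices $|P:P^\circ|$, for closed subgroups $P$ containing $U$, are bounded.*

*Proof.* It is enough to show that only finitely many groups $P\cap S^\circ$ occur. Suppose that the groups $A_i=P_i\cap S^\circ$, $i\ge1$, are distinct. Since $S$ is countable we may pass to a subsequence such that each element of $S^\circ$ lies either in almost all of the $A_i$ or in only finitely many. Let $A$ be the group of elements of the first sort.

As $A^\star$ is the closure of a finite subgroup of $A$, we have $A\le P_i$ for almost all $i$, and hence $A<A_i$ for almost all $i$. But the $p$-torus $S^\circ/A$ has only finitely many elements of order $p$. So some element outside $A$ lies in infinitely many $A_i$, a contradiction. ∎

## Section 2: Higher limits for locally finite groups

For a contravariant functor $\Phi$ from a small category $\mathcal C$ to abelian groups, write $H^k(\mathcal C;\Phi)$ for the $k$-th derived limit. These groups are computed by the bar complex, and they commute with products of functors.

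In this section $G$ is a countable, locally finite group. A *module* is an abelian group with $G$-action, all of whose elements have $p$-power order. Let $\mathcal O(G)$ be the orbit category of the *finite* $p$-subgroups of $G$. A *family* is a set $\mathcal R$ of finite $p$-subgroups which is closed under conjugation and under passage to subgroups. For a module $D$, let $D_{\mathcal R}$ be the functor with value $C_D(X)$ for $X\in\mathcal R$, and with value $0$ elsewhere. Set
$$\Lambda^*(G;D)=H^*(\mathcal O(G);D_{\{1\}}).$$
Higher limits over orbit categories of locally finite groups are studied more generally by Oliver in [O2].

**Lemma 2.1.** *For each framing $\{G_n\}$ of $G$ there are exact sequences*
$$0\to{\lim_n}^1H^{k-1}(\mathcal O(G_n);\Phi)\to H^k(\mathcal O(G);\Phi)\to\lim_nH^k(\mathcal O(G_n);\Phi)\to0.$$

*Proof.* The category $\mathcal O(G)$ is the union of the subcategories $\mathcal O(G_n)$. So its bar complex is the inverse limit of theirs, along surjective maps. ∎

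A finite abelian $p$-subgroup $A$ of $G$ is a *best offender* on $D$ if it acts faithfully and $|C_D(B):C_D(A)|\le|A:B|$ for all $B\le A$. The following known results will be used.

**Theorem 2.2.** *Let $G$ be finite, and consider functors with values in $\mathbb Z_{(p)}$-modules.*

(a) [JM, 5.14] *Mackey functors on $\mathcal O(G)$ have no limits in positive degree. This applies to each subfunctor of $X\mapsto C_D(X)$ which is closed under relative norm maps.*

(b) [JMO, 5.4] *If $\Phi$ vanishes outside the conjugacy class of $X$, then $H^*(\mathcal O(G);\Phi)\cong\Lambda^*(N_G(X)/X;\Phi(X))$.*

(c) [JMO, 6.1] *If $p$ divides $|C_G(D)|$ then $\Lambda^*(G;D)=0$.*

(d) [BLO1, 1.3] *If $K$ is a normal $p'$-subgroup of $G$, then pulling a functor back from $\mathcal O(G/K)$ to $\mathcal O(G)$ does not change its higher limits.*

(e) [O1, Proposition 3.3], [GL] *Let $D$ be finite and faithful, and let $J(X)$ be the group generated by the best offenders in $X$. Let $\mathcal R$ be a family such that $J(X)\in\mathcal R$ implies $X\in\mathcal R$, for every $p$-subgroup $X$. Then $H^k(\mathcal O(G);D_{\mathcal R})=0$ for $k\ge2$.*

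Point (e) is the cited proposition, applied to the group $D\rtimes G$ and its self-centralizing normal subgroup $D$. We first extend it to infinite groups and modules.

**Proposition 2.3.** *Let $D$ be a $G$-module and let $\mathcal R$ be a family. Assume:*

1. *Every member of $\mathcal R$ acts faithfully on $D$.*
2. *Every finite $p$-subgroup which acts faithfully and is not in $\mathcal R$ contains a best offender which is not in $\mathcal R$.*

*Then $H^k(\mathcal O(G);D_{\mathcal R})=0$ for all $k\ge2$.*

*Proof.* The hypotheses pass to subgroups of $G$, and $\lim^1$ vanishes on towers of finite groups. By 2.1 it therefore suffices to treat finite $G$, provided that we also show that $H^1$ is finite in that case.

Set $C=C_G(D)$. Suppose that $p$ divides $|C|$. For $X\in\mathcal R$, $p$ then divides $|N_C(X)|$, while $X\cap C=1$. Filtering $D_{\mathcal R}$ by conjugacy classes, we find from 2.2(b) and (c) that all of its limits vanish. So by 2.2(d) we may assume that $C=1$.

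Now $D$ is the directed union of its finite faithful submodules, and a best offender on $D$ is a best offender on each of these. Higher limits over a finite category commute with directed unions. So (2) and 2.2(e) give the vanishing for $k\ge2$.

Let $\Phi$ be the functor $X\mapsto C_D(X)$. By 2.2(a), $H^1(\mathcal O(G);D_{\mathcal R})$ is the cokernel of
$$C_D(G)\to H^0(\mathcal O(G);\Phi/D_{\mathcal R}).$$
Let $R\in Syl_p(G)$. We may assume that $R\notin\mathcal R$. Then $J=J(R)$ is not in $\mathcal R$, and evaluation at $R$ embeds the right-hand group in $C_D(N_G(J))$.

Let $K$ be the normal closure of $J$. The Frattini argument gives $G=KN_G(J)$, so the cokernel embeds in $D/C_D(K)$. This group is finite, since $K$ is generated by finitely many best offenders $A$, each with $|D:C_D(A)|\le|A|$. ∎

The next two results replace the Thompson subgroup in the unipotent direction. The use of an auxiliary Mackey functor goes back to [JMO, section 5], and vanishing norms are the main tool of [GL]. For a finite group $X$ write $\nu_X=\sum_{x\in X}x$.

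**Lemma 2.4.** *Let $G$ be finite, let $V$ be an $\mathbb F_pG$-module, and let $m$ be a power of $p$. Assume, for every $p$-subgroup $X$ of $G$:*

1. *If $|X|\ge m$ then $V\nu_X=0$.*
2. *If $|X|<m$ then $m$ divides $|C_G(X)|$.*

*Then $\Lambda^*(G;V)=0$.*

*Proof.* We use induction on $m$. If $m=1$ then $V=0$, so let $m>1$. The functor $I(X)=V\nu_X$ is a subfunctor of $X\mapsto C_V(X)$, closed under relative norms. It vanishes on Sylow subgroups, since $m$ divides $|G|$. By 2.2(a), $H^*(\mathcal O(G);I)=0$.

If $1<|X|<m$, then the hypotheses hold for the group $N_G(X)/X$, the module $I(X)$, and the number $m/|X|$. So $\Lambda^*(N_G(X)/X;I(X))=0$ for every $X\ne1$. Filtering $I$ by conjugacy classes and using 2.2(b), we get $\Lambda^*(G;V)\cong H^*(\mathcal O(G);I)=0$. ∎

**Proposition 2.5.** *Let $G$ have a Sylow subgroup $R$ with an infinite elementary abelian normal subgroup $A$. Let $D$ be a $G$-module. Assume that there is an $\ell$ such that $[V,R;\ell]=0$ for every elementary abelian subquotient module $V$ of $D$. Then $\Lambda^*(G;D)=0$.*

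*Proof.* Set $m=p^\ell$, choose a framing adapted to $R$, and take $n$ so large that $A_n=A\cap G_n$ has rank at least $\ell m$. Let $X\le R\cap G_n$.

If $|X|<m$ then $C_{A_n}(X)$ has rank at least $rk(A_n)/|X|\ge\ell$. If $|X|\ge m$, a composition series of $X$ expresses $\nu_X\in\mathbb F_pX$ as a product of at least $\ell$ factors $1+x+\dots+x^{p-1}=(x-1)^{p-1}$, so $\nu_X$ annihilates every $V$.

Thus $\Lambda^*(G_n;V)=0$ for all $V$, by 2.4. Long exact sequences and passage to a directed union give $\Lambda^*(G_n;D)=0$. Now apply 2.1. ∎

## Section 3: The vanishing theorem

Let $\mathcal O$ be the category whose objects are the centric subgroups of $S$, with morphism sets $Hom_{\mathcal F}(P,Q)/Inn(Q)$. Let $\mathcal O^\star$ be the full subcategory of closed centric subgroups, and let $\mathcal Z$ be the contravariant functor $P\mapsto Z(P)$.

An *interval* is an $\mathcal F$-invariant set $\mathcal A$ of centric subgroups which contains every subgroup lying between two of its members. It determines a subquotient $\mathcal Z_{\mathcal A}$ of $\mathcal Z$, which agrees with $\mathcal Z$ on $\mathcal A$ and vanishes elsewhere.

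**Lemma 3.1.** *$H^*(\mathcal O;\Phi)\cong H^*(\mathcal O^\star;\Phi)$ for every $\Phi$.*

*Proof.* By 1.1(2) and 1.7(c), every $\mathcal O$-morphism from $P$ to a closed subgroup factors uniquely through $P^\star$. So the inclusion $\mathcal O^\star\to\mathcal O$ has a left adjoint, and is therefore homotopy cofinal. ∎

**Lemma 3.2.** *Let $Y$ be centric and extremal, and let $\mathcal A$ be an interval containing $Y$. Assume:*

1. *Each member of $\mathcal A$ contains exactly one $\mathcal F$-conjugate of $Y$.*
2. *$\mathcal A$ contains no infinite ascending chain.*

*Set $G=Out_{\mathcal F}(Y)$, and identify $Out_S(Y)$ with $N_S(Y)/Y$. Then the $G$-conjugates of the groups $P/Y$, for $Y\le P\in\mathcal A$, form a family $\mathcal R$, and*
$$H^*(\mathcal O;\mathcal Z_{\mathcal A})\cong H^*(\mathcal O(G);Z(Y)_{\mathcal R}).$$

*Proof.* If $Y\le P\in\mathcal A$ then $Y\trianglelefteq P$ by (1), and $P/Y$ is finite by (2).

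Let $\mathcal C$ be the subcategory of $\mathcal O$ whose objects are the groups $P$ with $Y\trianglelefteq P$ and $P/Y$ finite, and whose morphisms are those which preserve $Y$. Restriction to $Y$ is a functor $\mathcal C\to\mathcal O(G)$. It is full by receptivity, faithful by 1.7(c), and essentially surjective since $Out_S(Y)$ is Sylow in $G$. Under this equivalence, the restriction $\Psi$ of $\mathcal Z_{\mathcal A}$ to $\mathcal C$ corresponds to $Z(Y)_{\mathcal R}$.

Let $j:\mathcal C\to\mathcal O$ be the inclusion. The spectral sequence for right Kan extension along $j$ has the form
$$H^a\big(\mathcal O;\ Q\mapsto H^b(j\downarrow Q;\Psi)\big)\Longrightarrow H^{a+b}(\mathcal C;\Psi).$$
It therefore suffices to prove:

(∗) For each centric $Q$, the natural map $\mathcal Z_{\mathcal A}(Q)\to H^0(j\downarrow Q;\Psi)$ is an isomorphism, and $H^b(j\downarrow Q;\Psi)=0$ for $b>0$.

An object $[\phi]:P\to Q$ of $j\downarrow Q$ determines the $Q$-conjugacy class of $Y'=Y\phi$, and $j\downarrow Q$ is a disjoint union of subcategories indexed by these classes. Fix $Y'$ and set $M=N_Q(Y')$. Choose $\chi:M\to N_S(Y)$ with $Y'\chi=Y$, by 1.7(a).

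Each finite subgroup $P'/Y'$ of $M/Y'$ gives an object $[\chi^{-1}]:P'\chi\to Q$. Every object belonging to the class of $Y'$ is isomorphic to one of these. The morphisms between these objects are those given by conjugation in $M$. Since $C_M(Y')\le Y'$, the subcategory belonging to $Y'$ is equivalent to $\mathcal O(M/Y')$, and $\Psi$ becomes the functor $P'/Y'\mapsto\mathcal Z_{\mathcal A}(P')$.

The orbit category of a finite $p$-group has a terminal object. So if $M/Y'$ is infinite, then (2) and 2.1 show that $Y'$ contributes nothing. If $M/Y'$ is finite, then $Y'$ contributes $\mathcal Z_{\mathcal A}(M)$, in degree $0$ only.

If $M\in\mathcal A$ then $N_Q(M)$ normalizes $Y'$ by (1), and so $M=Q$ by 1.5(a). Conversely, if $Q\in\mathcal A$ then there is exactly one $Y'$, and $M=Q$. This proves (∗). ∎

**Corollary 3.3.** *Let $\mathcal A$ be an interval. Suppose that each closed member of $\mathcal A$ has an $\mathcal F$-conjugate $P$ such that either*

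1. *$U\not\le P$, or*
2. *some element of $N_S(P)-P$ centralizes $Z(P)$.*

*Then $H^*(\mathcal O;\mathcal Z_{\mathcal A})=0$.*

*Proof.* Work on $\mathcal O^\star$, by 3.1, and filter $\mathcal Z_{\mathcal A}$ by dimension. The filtration is finite, and its quotients are products of functors $\mathcal Z_{P^{\mathcal F}}$ with $P$ closed. By 3.2 the limits of such a functor are the groups $\Lambda^*(Out_{\mathcal F}(P);Z(P))$.

In case (2) these vanish by 2.2(c) and 2.1. In case (1) we may take $P$ to be extremal, by 1.9(a). Then $Out_S(P)$ is not toral, by 1.9(b). So 1.5(b) and (c) supply the hypotheses of 2.5. ∎

We turn to the overgroups of $U$. For such a group $P$, the quotient $C_P(P^\circ)/Z(P^\circ)$ is finite.

**Definition 3.4.** For $U\le P\le S$, let $d(P)$ be the largest value of $|A:Z(P^\circ)|$ over the abelian groups $A$ with $Z(P^\circ)\le A\le C_P(P^\circ)$. Let $\mathfrak a(P)$ be the set of those $A$ which attain it. Set
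$$D(P)=\bigcap\mathfrak a(P),\qquad Y(P)=C_P(D(P)),$$
$$h(P)=\big(rk(P^\circ/U),\ d(P),\ |Y(P):P^\circ|\big).$$
The triples $h(P)$ are ordered lexicographically.

By 1.9(a), these constructions commute with $\mathcal F$-isomorphisms.

**Lemma 3.5.** *Let $U\le P\le Q\le S$.*

(a) *$Y(P)$ is normal in $P$, and contains $P^\circ$ and every member of $\mathfrak a(P)$. Moreover $C_P(Y(P))=Z(Y(P))=D(P)$.*

(b) *The values of $\mathfrak a$, $D$, $Y$ and $h$ at $Y(P)$ are the same as at $P$.*

(c) *$h(P)\le h(Q)$, with equality if and only if $Y(P)=Y(Q)$.*

*Proof.* Each $A\in\mathfrak a(P)$ is self-centralizing in $C_P(P^\circ)$. This gives (a), and (b) follows from (a).

In (c) we have $P^\circ\le Q^\circ$, with equality if the ranks agree. In that case $d(P)\le d(Q)$. If also $d(P)=d(Q)$ then $\mathfrak a(P)\subseteq\mathfrak a(Q)$, so that $D(Q)\le D(P)$ and $Y(P)\le Y(Q)$. Together with (b), this proves (c). ∎

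**Theorem 3.6.** *$H^k(\mathcal O;\mathcal Z)=0$ for all $k\ge2$.*

*Proof.* For each subgroup $Y$ of the form $Y(P)$, let $\mathcal A(Y)$ be the set of centric overgroups $Q$ of $U$ with $Y(Q)\in Y^{\mathcal F}$. This is an interval, by 3.5(c).

By 1.10, $h$ takes only finitely many values on closed subgroups. So the restriction of $\mathcal Z$ to $\mathcal O^\star$ has a finite filtration whose first term is supported on the subgroups not containing $U$, and whose further quotients are each supported on one value of $h$. The first term has no limits, by 3.3. By 3.5(c), each further quotient is a product of functors $\mathcal Z_{\mathcal A(Y)}$. In view of 3.1 it remains to show, for $Y$ extremal and $\mathcal A=\mathcal A(Y)$, that
$$H^k(\mathcal O;\mathcal Z_{\mathcal A})=0\qquad(k\ge2).$$

CASE 1: $Y$ is not centric.

By 1.7(a), $C_S(Y)\not\le Y$, and each member of $\mathcal A$ has a conjugate $P$ with $Y(P)=Y$. As $C_P(Y)\le Y$ we have $P<PC_S(Y)$. So some element of $C_S(Y)-P$ normalizes $P$. It centralizes $Z(P)$, since $Z(P)\le Y$. Now 3.3 applies.

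CASE 2: $Y$ is centric.

Set $D=Z(Y)$ and $W=Y^\circ$. By 3.5 we have $Y\in\mathcal A$, and the only conjugate of $Y$ in a member $P$ of $\mathcal A$ is $Y(P)$. In particular:

(1) If $Y\le P\in\mathcal A$ then $P/Y$ acts faithfully on $D$.

Suppose that $\mathcal A$ contains an infinite ascending chain. Its members all contain the same conjugate $Y'$ of $Y$. If $P$ is their union, then $P/Y'$ is an infinite toral group acting faithfully on $Z(Y')$, contrary to 1.5(c). So 3.2 applies. By (1) and 2.3, it remains only to prove:

(2) Let $Y\trianglelefteq P\le S$, with $P/Y$ finite and faithful on $D$, and with $P\notin\mathcal A$. Then $P/Y$ contains a best offender $Q/Y$ with $Q\notin\mathcal A$.

Here $P^\circ=W$. If every member of $\mathfrak a(P)$ lay in $Y$ we would have $\mathfrak a(P)=\mathfrak a(Y)$, and then $Y(P)=C_P(D)=Y$. So there is an $A\in\mathfrak a(P)$ with $A\not\le Y$. Set $Q=AY$. Then $A\in\mathfrak a(Q)$, so $Y(Q)\ne Y$, and $Q\notin\mathcal A$.

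Let $A\cap Y\le B\le A$. The group $BC_D(B)$ is abelian and lies between $Z(W)$ and $C_P(W)$. Also $B\cap C_D(B)=A\cap D=C_D(A)$. The maximality of $|A:Z(W)|$ now yields
$$|C_D(B):C_D(A)|=|BC_D(B):B|\le|A:B|.$$
Thus $Q/Y$ is a best offender, and (2) holds. ∎

## Section 4: Existence and uniqueness

**Definition 4.1.** A *centric linking locality* on $\mathcal F$ is a discrete locality $(\mathcal L,\Delta,S)$, in the sense of [CG, 3.1], such that $\mathcal F_S(\mathcal L)=\mathcal F$, $\Delta$ is the set of centric subgroups, and $C_{\mathcal L}(P)\le P$ for all $P\in\Delta$. An isomorphism between two such localities is *rigid* if it is the identity on $S$.

A *centric linking system* for $\mathcal F$ is a category $\mathcal T$ whose objects are the centric subgroups, together with a functor $\psi\mapsto\bar\psi$ to $\mathcal F$ which is the identity on objects, and injective homomorphisms $P\to Aut_{\mathcal T}(P)$, $x\mapsto\hat x$, such that:

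- (A) $Z(P)$ acts freely on $Mor_{\mathcal T}(P,Q)$ by composition, and $\psi\mapsto\bar\psi$ identifies the set of orbits with $Hom_{\mathcal F}(P,Q)$.
- (B) The image of $\hat x$ in $\mathcal F$ is $c_x$.
- (C) If $\psi:P\to Q$, $x\in P$ and $y=x\bar\psi$, then $\hat x\psi=\psi\hat y$.

Isomorphisms of linking systems are required to respect both structure maps.

**Proposition 4.2.** *$\mathcal F$ has a centric linking system, unique up to isomorphism.*

*Proof.* We use the obstruction theory of [BLO2, Proposition 3.1]. The construction is recalled here to make plain that it does not depend on finiteness.

For each $\mathcal O$-morphism $a$ choose a representative $\tilde a$ in $\mathcal F$. For $a:P\to Q$ and $b:Q\to R$ choose $t(a,b)\in R$ with $\tilde a\tilde b=\widetilde{ab}\,c_{t(a,b)}$. Make the trivial choices where identity morphisms are involved. Set $Mor_{\mathcal T}(P,Q)=Mor_{\mathcal O}(P,Q)\times Q$, and define
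$$(a,x)(b,y)=\big(ab,\ t(a,b)\cdot x\tilde b\cdot y\big),\qquad\overline{(a,x)}=\tilde ac_x,\qquad\hat x=(1,x).$$
Since $C_Q(P\tilde a)=Z(P)\tilde a$, conditions (A) through (C) hold.

Composition is associative if and only if, for all composable $a,b,e$, the elements $t(ab,e)\cdot t(a,b)\tilde e$ and $t(a,be)\cdot t(b,e)$ are equal. In any case they differ by a left factor lying in the image of $Z(P)$ under $\widetilde{abe}$. These factors form a normalized $3$-cocycle with values in $\mathcal Z$.

The possible choices of $t$ differ by normalized $2$-cochains, and such a change alters the cocycle by the corresponding coboundary. As $H^3(\mathcal O;\mathcal Z)=0$, some choice of $t$ gives a linking system.

Every linking system arises from some $t$, by choosing lifts of the morphisms $\tilde a$. Changing the lifts changes $t$ by an arbitrary coboundary. Two associative choices of $t$ differ by a $2$-cocycle, so $H^2(\mathcal O;\mathcal Z)=0$ gives uniqueness. ∎

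The passage from $\mathcal T$ to a locality follows the Appendix to [Ch1], with dimension in place of order.

For each centric $P$ choose a lift $\iota_P:P\to S$ of the inclusion, with $\iota_S=1$. By (A), a morphism $\psi:P\to S$ with $P\bar\psi\le Q$ factors uniquely through $\iota_Q$. This gives a transitive system of inclusion morphisms. It also gives, for each isomorphism $\psi$ with source $P$ and each centric $R\le P$, a unique *restriction* $R\to R\bar\psi$ which commutes with inclusions. Restriction respects composition, and by (C) it takes $\hat x$ to $\hat x$ for $x\in R$. An *extension* of an isomorphism is an isomorphism which restricts to it.

**Lemma 4.3.** *Let $\psi$ be a $\mathcal T$-isomorphism with source $R$.*

(a) *If $R\le P$ and $\bar\psi$ extends in $\mathcal F$ to $P$, then $\psi$ has a unique extension with source $P$.*

(b) *$\psi$ has a greatest extension, of which every extension of $\psi$ is a restriction.*

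*Proof.* (a) Let the isomorphism $\theta$ lift an extension of $\bar\psi$. Its restriction to $R$ is $\hat z\psi$ for some $z\in Z(R)$, and $\hat z^{-1}\theta$ extends $\psi$. By 1.7(c) and (A), two extensions differ by a factor $\hat z$ with $z\in Z(R)$. Restricting to $R$ gives $z=1$.

(b) We use downward induction on $dim(R)$. By (a) we may assume that $R$ is closed. Set $M=N_{\bar\psi}$. If $\theta$ is an extension of $\psi$ with source $P>R$, then $R<N_P(R)\le M$. So we may assume that $M>R$.

By (a) and 1.7(b), $\psi$ has an extension $\psi_1$ with source $M$. By induction $\psi_1$ has a greatest extension $g$. For any $\theta$ as above, $\theta$ and $g$ have the same restriction to $N_P(R)$, by (a). By induction that restriction has a greatest extension. This extends both $\theta$ and $g$, and so is equal to $g$. ∎

**Theorem 4.4.** *Let $\mathcal F$ be a saturated, finite-dimensional fusion system on $S$. Assume that $\mathcal F$ is continuous or that $S$ is virtually nilpotent. Then there is a centric linking locality on $\mathcal F$, and it is unique up to rigid isomorphism.*

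*Proof.* By 1.4 our standing hypothesis holds. Let $\mathcal T$ be given by 4.2, and let $\mathcal L$ be the set of $\mathcal T$-isomorphisms which have no proper extension.

Let $\mathbf D$ be the set of words $(g_1,\dots,g_n)$ for which there are centric subgroups $P_0,\dots,P_n$ such that each $g_i$ restricts to an isomorphism $P_{i-1}\to P_i$. Define the product of such a word to be the greatest extension of the composite of these restrictions. There is a largest admissible $P_0$, so the product does not depend on the choice. With inversion taken from $\mathcal T$, the axioms for a partial group follow from 4.3(b) and associativity in $\mathcal T$. Identify $S$ with its image in $Aut_{\mathcal T}(S)\subseteq\mathcal L$. We claim:

(1) For $g\in\mathcal L$, the set $S_g=\{x\in S\mid x^g\text{ is defined and lies in }S\}$ is the source $P$ of $g$, and $x^g=x\bar g$ for $x\in P$.

Condition (C) gives $P\subseteq S_g$, together with the formula. Conversely, let $x\in S_g$ and set $y=x^g$. The composite of restrictions of $x^{-1}$, $g$ and $y$ is an isomorphism with source $P^x$ which has no proper extension. It agrees with $g$ on some centric subgroup, and so is equal to $g$. Thus $x\in N_{\bar g}$. But $N_{\bar g}=P$ by 1.7(b) and 4.3(a), and (1) holds.

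It follows that $(\mathcal L,\Delta,S)$ is a pre-locality, where $\Delta$ is the set of centric subgroups. Each $S_g$ is closed by 4.3(a). Hence $\Omega_S(\mathcal L)\subseteq\Omega$, and $\mathcal L$ is finite-dimensional.

For $P\in\Delta$ we have $N_{\mathcal L}(P)\cong Aut_{\mathcal T}(P)$. So $C_{\mathcal L}(P)=Z(P)$ and $N_{\mathcal L}(P)/Z(P)\cong Aut_{\mathcal F}(P)$. Then $\mathcal F_S(\mathcal L)=\mathcal F$ by 1.8. Every subgroup of $\mathcal L$ lies in some $N_{\mathcal L}(P)$ with $P\in\Delta$ [CG, 2.17], and so is countable and locally finite.

Let $X$ be a $p$-subgroup of $\mathcal L$ containing $S$, say $X\le N_{\mathcal L}(P)$. Then $P\trianglelefteq S$. By 1.7(a) some morphism $S\to S$ carries $P$ to an extremal subgroup, and this morphism is onto, by dimension. So $Aut_S(P)$ is Sylow in $Aut_{\mathcal F}(P)$, and $X=S$. Thus $\mathcal L$ is a centric linking locality.

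Now let $\mathcal L'$ be any centric linking locality on $\mathcal F$. By [CG, 2.3 and 3.5], the triples $(P,g,Q)$ with $P,Q\in\Delta$, $P\le S_g$ and $P^g\le Q$ form a centric linking system $\mathcal T'$. Set $\iota'_P=(P,\mathbf 1,S)$. The isomorphisms in $\mathcal T'$ with no proper extension are the triples $(S_g,g,S_{g^{-1}})$, so the construction above recovers $\mathcal L'$.

By 4.2 there is an isomorphism $\beta:\mathcal T\to\mathcal T'$. Write $\iota_P\beta=\hat z_P\iota'_P$ with $z_P\in Z(P)$. For each $\psi:P\to Q$ replace $\psi\beta$ by $\hat z_P^{-1}(\psi\beta)\hat z_Q$. The resulting isomorphism preserves inclusions, and so it induces a rigid isomorphism $\mathcal L\to\mathcal L'$. ∎

## Section 5: The structure of $S$

For $X\trianglelefteq S$, let $N_{\mathcal F}(X)$ be the fusion system on $S$ consisting of those morphisms $P\to Q$ which extend in $\mathcal F$ to a map $PX\to QX$ taking $X$ onto $X$. We write $O_p(\mathcal F)=1$ if $N_{\mathcal F}(X)=\mathcal F$ implies $X=1$. A subgroup $X$ is *strongly closed* if no morphism carries an element of $X$ outside $X$.

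**Lemma 5.1.** *In the setup of 1.8, assume that $\mathcal E$ contains $N_{\mathcal F}(U)$. Then $R=Out_S(E)$ is infinite, and the following hold.*

(a) *If $K\trianglelefteq G$ and $K\cap R\ne1$, then $G$ is generated by $H$ and the $p'$-elements of $K$. In particular, $G$ has no non-trivial normal $p$-subgroup.*

(b) *Let $V$ be an elementary abelian section of $E$, defined by characteristic subgroups and centralized by $E$. Then every $H$-invariant subgroup $V_0$ of finite index in $V$ is $G$-invariant.*

*Proof.* As $H\ne G$, 1.9(a) gives $U\not\le E$. Then $R$ is infinite by 1.9(b). Take a framing of $G$ adapted to $R$, and use the subscript $n$ for intersections with $G_n$.

The Frattini argument gives $G_n=O^p(K_n)N_{G_n}(K\cap R_n)$. For large $n$ the second factor lies in $H$. This proves (a).

The group $H_n$ contains the normalizer in $G_n$ of every non-trivial subgroup of $R_n$. So for large $n$ it is either equal to $G_n$ or strongly $p$-embedded in $G_n$. Thus $R_n$ acts freely on the cosets of $H_n$ other than $H_n$ itself. We deduce:

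(∗) If $M$ is an $\mathbb F_pG$-module with $[M,R;k]=0$ for some $k$, then $C_M(H)=C_M(G)$.

Indeed, $\nu_{R_n}$ annihilates $M$ for large $n$, as in the proof of 2.5. So for $v\in C_M(H)$, the sum of the vectors $vg$ over the cosets $H_ng$ is equal to $v$. Hence $G_n$ fixes $v$.

Let $A$ be the annihilator of $V_0$ in the dual space $V^*$. It is finite and $H$-invariant. Let $f$ be the product of its non-zero elements in the symmetric algebra on $V^*$. By 1.5(c), $R$ acts nilpotently on $V$, and hence on each symmetric power of $V^*$. So $f$ is $G$-invariant, by (∗). By unique factorization $A$ is $G$-invariant, and then so is $V_0$. ∎

Write $X^{(k)}$ for the subgroup generated by the $p^k$-th powers in $X$. We shall use two elementary facts about a nilpotent $p$-group $Q$. A subgroup generated by elements of bounded order has finite exponent. If $B\trianglelefteq Q$ has finite exponent, then so does $Q/C_Q(B)$.

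**Theorem 5.2.** *Let $\mathcal F$ be as in 4.4, and let $U=u(S)$.*

(a) *$U$ is strongly closed, and $S/U$ is discrete $p$-toral.*

(b) *If $O_p(\mathcal F)=1$, then $U$ is nilpotent of finite exponent, and there is a $p$-torus $T\trianglelefteq S$ such that $[U,T]=1$ and $|S:UT|$ is finite.*

*Proof.* (a) Let $\mathcal E$ consist of the morphisms $\phi:P\to Q$ such that $(P\cap U)\phi=P\phi\cap U$. This is a fusion system containing $N_{\mathcal F}(U)$. Suppose that $\mathcal E\ne\mathcal F$, and adopt the notation of 5.1.

Set $W=u(E)$, so that $W\le E\cap U$. As $E/W$ is toral, the kernel $K$ of $G\to Out(E/W)$ has finite index in $G$. Thus $K\cap R\ne1$. A $p'$-element of $K$ lifts to a $p'$-automorphism of $E$. That automorphism centralizes $E/W$, and therefore preserves $E\cap U$. Now 5.1(a) gives $G=H$, a contradiction.

(b) The descending sequence $(U^{(k)})^\star$ is eventually constant. Let $X$ be its final value. Then $X\trianglelefteq S$, $X\le U$, and

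(1) $(X^{(k)})^\star=X$ for all $k$.

The system $\mathcal E=N_{\mathcal F}(X)$ contains $N_{\mathcal F}(U)$. We show that $\mathcal E=\mathcal F$. Suppose not, and again adopt the notation of 5.1.

If $X\le E$, then (1) gives $X=((E\cap U)^{(k)})^\star$ for large $k$. By (a), $Aut_{\mathcal F}(E)$ then preserves $X$, contrary to $H\ne G$. So $X\not\le E$. As $E$ is closed, (1) yields:

(2) $X^{(k)}\not\le E$ for all $k$.

Let $E_0$ be the Fitting subgroup of $E$. It is nilpotent, and of finite index in $E$. Let $B$ be generated by the elements of $E_0$ of order at most $p^2$, so that $B$ has finite exponent. By 1.5(c), $B$ and $E/E_0$ have finite series, defined by characteristic subgroups of $E$, whose factors are elementary abelian and centralized by $E$. Let $V_1,\dots,V_r$ be all of these factors.

A $p'$-automorphism of a finite $p$-group which fixes every element of order at most $p^2$ is trivial [Hu, IV.5.12]. So a $p'$-automorphism of $E$ which centralizes each $V_i$ centralizes $B$, then $E_0$, and then $E$. Thus:

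(3) No non-trivial $p'$-element of $G$ centralizes every $V_i$.

The group $B\cap N$ lies in a normal subgroup of $N$ of finite exponent. So we may choose $k$ such that $M=X^{(k)}$ centralizes $B\cap N$. Let $R_0$ be the image of $N_M(E)$ in $R$. Then $R_0\ne1$, by (2) and 1.5(a). Also $H$ normalizes $R_0$, by the definition of $\mathcal E$.

Each group $C_i=C_{V_i}(R_0)$ is therefore $H$-invariant, and it has finite index in $V_i$ by the choice of $k$. By 5.1(b) it is $G$-invariant. Set
$$K=\bigcap_iC_G(V_i/C_i),\qquad K'=\bigcap_iC_G(C_i).$$
Both are normal in $G$, $K$ has finite index, and $R_0\le K'$. By (3), $K\cap K'$ is a $p$-group, so it is trivial by 5.1(a). Then $K\le C_G(R_0)\le H$, and this contradicts 5.1(a).

Thus $N_{\mathcal F}(X)=\mathcal F$. As $O_p(\mathcal F)=1$ we get $X=1$, so $U$ has finite exponent. Then $U$ has a finite normal series with elementary abelian factors, and it is nilpotent by 1.5(c).

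By Fitting's theorem we may now assume that $U\le N$, and then $S^\circ\le N$. For large $k$ the group $T_1=(S^\circ)^{(k)}$ centralizes $U$, and $S^\circ=UT_1$. So $T_1$ is a central extension of a $p$-torus. It is abelian, since a bilinear map on a divisible torsion group is trivial. Let $p^j$ be the exponent of $U$, and set $T=T_1^{(j)}$. Then $T$ is a homomorphic image of $T_1/(T_1\cap U)$, and so is a $p$-torus. Finally $UT=S^\circ$. ∎

**Corollary 5.3.** *Let $\mathcal F$ be as in 4.4. Assume that $\mathcal F\ne N_{\mathcal F}(S)$, and that $1$ and $S$ are the only strongly closed subgroups. Then $S$ is finite, or is an infinite discrete $p$-toral group, or is an infinite nilpotent group of finite exponent.*

*Proof.* The hypotheses give $O_p(\mathcal F)=1$, and then $U=1$ or $U=S$. ∎

## Section 6: An application

**Theorem 6.1.** *Let $G$ and $G'$ be groups in $\mathbb G_p$ with virtually nilpotent Sylow subgroups $S$ and $S'$. If some isomorphism $S\to S'$ carries $\mathcal F_S(G)$ onto $\mathcal F_{S'}(G')$, then $BG^\wedge_p\simeq(BG')^\wedge_p$.*

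By [CG, Theorem A.1], this applies to all homomorphic images of subgroups of $GL_n(\overline{\mathbb F}_q)$, for every prime $q$, including $q=p$.

*Proof.* Let $P\le S$ be centric. Every $p$-element of $C_G(P)$ lies in $Z(P)$. Applying Burnside's transfer theorem to a framing, we get $C_G(P)=Z(P)\times K_P$, where $K_P$ is a $p'$-group. The sets $K_P\backslash\{g\in G\mid P^g\le Q\}$ are then the morphism sets of a centric linking system $\mathcal T_G$. By 4.2 it suffices to join $BG$ to the nerve of $\mathcal T_G$ by mod $p$ homology isomorphisms. The argument follows the finite case [BLO1, section 1].

Let $\mathcal P$ be the poset of all intersections of Sylow subgroups of $G$. It has a least element, so its Borel construction $|\mathcal P|_{hG}$ is equivalent to $BG$. Let $\mathcal P^c$ consist of the conjugates of the closed centric subgroups of $S$. We claim:

(1) $|\mathcal P^c|_{hG}\to|\mathcal P|_{hG}$ is a mod $p$ homology isomorphism.

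Adjoin the remaining members $P$ of $\mathcal P$ in order of decreasing dimension. Each is attached along a cone on $\mathcal P_{>P}$. Set $\Gamma=N_G(P)/P$, and let $\mathcal S(\Gamma)$ be the poset of its non-trivial finite $p$-subgroups.

Send $X/P\in\mathcal S(\Gamma)$ to the smallest member of $\mathcal P$ containing $X$. This is an equivariant map $\mathcal S(\Gamma)\to\mathcal P_{>P}$. Its fiber below $Q$ is $\mathcal S(N_Q(P)/P)$, which is non-empty and directed. So the map is a homotopy equivalence, by Quillen's Theorem A.

The relative homology contributed by the class of $P$ is therefore the abutment of a spectral sequence whose $E^2$-term is the reduced Borel $\Gamma$-homology of $\mathcal S(\Gamma)$ with coefficients in $H_*(P;\mathbb F_p)$. This term is the direct limit of the corresponding groups for a framing $\{\Gamma_n\}$. Up to a shift in degree, those groups are dual to $\Lambda^*(\Gamma_n;H^*(P;\mathbb F_p))$ [Gr, Theorem 1.2]. As $P\notin\mathcal P^c$, the group $C_G(P)P/P$ contains an element of order $p$. So these groups vanish for large $n$, by 2.2(c), and (1) holds.

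The space $|\mathcal P^c|_{hG}$ is equivalent to the nerve of the category whose objects are the closed centric subgroups of $S$, with morphism sets $\{g\mid P^g\le Q\}$. This category maps onto the full subcategory $\mathcal T_G^\star$ of $\mathcal T_G$ having the same objects. The comma category under $P$ is homotopy equivalent to $BK_P$, which is mod $p$ acyclic since $K_P$ is a locally finite $p'$-group. So this functor induces a mod $p$ homology isomorphism.

Finally, the inclusion $\mathcal T_G^\star\to\mathcal T_G$ has a left adjoint by 4.3(a), and so induces a homotopy equivalence of nerves. ∎

## Appendix A: Two counter-examples

We now drop the assumption that $S$ is virtually nilpotent.

**Theorem A.1.** *For every prime $p$ there are saturated, finite-dimensional fusion systems $\mathcal F$ and $\mathcal F'$, on metabelian, hypercentral $p$-groups of exponent at most $p^2$, such that:*

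(a) *there are two centric linking localities on $\mathcal F$ which are not rigidly isomorphic;*

(b) *there is no centric linking locality on $\mathcal F'$.*

The following observation will be used for both parts.

**Lemma A.2.** *Let $G\in\mathbb G_p$ have a hypercentral Sylow subgroup $S$, and a normal $p$-subgroup $D$ with $C_G(D)\le D$. Then $G$ is a centric linking locality on $\mathcal F_S(G)$.*

*Proof.* The subgroup $D$ is centric, and every word in $G$ lies in the domain of the product via $D$. Let $P$ be centric. The $p$-elements of $C_G(P)$ lie in $P$. By 1.6 its $p'$-elements centralize $DP$, and so are trivial. ∎

Let $K=\overline{\mathbb F}_p$, and let $\Gamma=PSL_2(K)$ act on the forms of even degree in $x$ and $y$. Let $R$ be the group of substitutions $(x,y)\mapsto(x,y+tx)$, and set $B=N_\Gamma(R)$. Distinct conjugates of $R$ intersect trivially. Let $w$ be the substitution $(x,y)\mapsto(y,-x)$.

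For $n\ge1$ set $q=q_n=p^{n!}$. Let $V_n$ be the space of forms of degree $2q$, and set
$$v_n=x^{q-1}(xy^q-x^qy)\in V_n.$$
The form $xy^q-x^qy$ is invariant under $SL_2(q)$. Hence each element of $B$ fixes $v_n$ for all but finitely many $n$. Let $\lambda_n$ be the linear functional on $V_n$ given by the coefficient of $xy^{2q-1}$. As $C_{V_n}(R)=Kx^{2q}$, we have:

(∗) $\lambda_n$ takes the value $1$ on $v_n(w-1)$, and it vanishes on $C_{V_n}(R)(w-1)$.

For $r=1$ or $2$, regard $D_n=V_n^{\otimes r}$ as a faithful $\Gamma^r$-module. Set
$$D=\bigoplus_nD_n,\qquad\hat D=\prod_nD_n,\qquad v=(v_n^{\otimes r})_n\in\hat D.$$
Inside $\hat D\rtimes\Gamma^r$ form the groups $G=D\Gamma^r$ and $S=DR^r$. Then $G\in\mathbb G_p$, with Sylow subgroup $S$. The group $S$ is metabelian, of exponent at most $p^2$. It is hypercentral because $R^r$ acts nilpotently on each $D_n$. The element $v$ centralizes $D$, and it normalizes $DX$ for every subgroup $X$ of $B^r$.

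*Proof of A.1(a).* Take $r=1$ and $\mathcal F=\mathcal F_S(G)$. Both $G$ and $G^v$ contain $DB$. In either group, fusion among subgroups of $D$ is induced by $\Gamma$, and fusion among the other subgroups of $S$ is induced by $DB$. By A.2, both $G$ and $G^v$ are centric linking localities on $\mathcal F$.

Let $\theta:G\to G^v$ be a rigid isomorphism. It is the identity on $D$, so it induces the identity on $\Gamma$. Its restriction to $\Gamma$ is thus given by a cocycle $\Gamma\to\hat D$ which vanishes on $R$.

Consider the $n$-th component of this cocycle. On each member of a framing of $\Gamma$ adapted to $R$ it vanishes on a Sylow subgroup, and so is a coboundary. The vectors which bound it form a descending chain of non-empty affine subspaces of $V_n$, and the chain stabilizes. So $\theta$ acts on $\Gamma$ as conjugation by some $u=(u_n)\in\hat D$, with $u_n\in C_{V_n}(R)$.

As $w^u\in G^v$, we have $(u_n-v_n)(w-1)=0$ for almost all $n$. This contradicts (∗). ∎

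*Proof of A.1(b).* Take $r=2$, and use subscripts $1$ and $2$ for the two factors of $\Gamma^2$ and for their subgroups and elements. Set
$$G_1=D(\Gamma_1\times B_2),\qquad G_2=\big(D(B_1\times\Gamma_2)\big)^v.$$
These groups lie in $\mathbb G_p$ and contain $DB^2$. Let $\mathcal F'$ be generated by $\mathcal F_S(G_1)$ and $\mathcal F_S(G_2)$. It is finite-dimensional via $\Omega=\{D,DR_1,DR_2,S\}$.

We check saturation. On subgroups not contained in $DR_1$, the $\mathcal F'$-morphisms are exactly those induced by $G_1$. On subgroups not contained in $DR_2$ they are those induced by $G_2$. All such subgroups have extremal conjugates, by 1.3(b).

On subgroups of $D$, $\mathcal F'$ agrees with $\mathcal F_S(G)$. Let $P\le D$ be extremal in $\mathcal F_S(G)$, and let $\phi:Q\to P$ be an isomorphism. Then $D\le N_\phi$, and some $g\in G$ induces an extension of $\phi$ to $N_\phi$. If $N_\phi=D$ this extension is in $\mathcal F'$. Otherwise $g\in G_1$ or $g^v\in G_2$, and $g$ or $g^v$ induces an extension in $\mathcal F'$. So $\mathcal F'$ is saturated.

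Suppose that $\mathcal L$ is a centric linking locality on $\mathcal F'$, and set $M=N_{\mathcal L}(D)$. Then $M$ is a group with $M/D=\Gamma^2$, and $M$ contains $N_{\mathcal L}(P)$ for each $P\in\Omega$. Choose $m_1\in M$ acting on $DR_2$ as $w_1$ does, and $m_2\in M$ acting on $DR_1$ as $w_2^v$ does. Then $[m_1,m_2]\in D$.

Fix $n$, and use bars for quotients by $\bigoplus_{i\ne n}D_i$. The groups $\bar M$ and $\bar G$ lie in $\mathbb G_p$, and they share the nilpotent Sylow subgroup $\bar S$. Their fusion systems are generated by automorphisms of the images of the four members of $\Omega$. The two systems are equal, because $v$ acts on $\bar S$ as the element $e=v_n\otimes v_n$ of $D_n$ does. By A.2 and Theorem 4.4 we may therefore identify $\bar M$ with $\bar G$, by an isomorphism which is the identity on $\bar S$.

We then have $\bar m_1=w_1a$ and $\bar m_2=w_2^eb$, where $a\in C_{D_n}(R_2)$ and $b\in C_{D_n}(R_1)$. Writing $D_n$ additively, we obtain
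$$[\bar m_1,\bar m_2]=a(w_2-1)-b(w_1-1)+e(w_1-1)(w_2-1).$$
By (∗), the functional $\lambda_n\otimes\lambda_n$ takes the value $1$ on this vector. So $[m_1,m_2]$ has a non-zero component in every $D_n$, which is impossible for an element of the direct sum $D$. ∎

## References

[BLO1] C. Broto, R. Levi and B. Oliver, *Homotopy equivalences of $p$-completed classifying spaces of finite groups*, Invent. Math. 151 (2003).

[BLO2] C. Broto, R. Levi and B. Oliver, *The homotopy theory of fusion systems*, J. Amer. Math. Soc. 16 (2003).

[BLO3] C. Broto, R. Levi and B. Oliver, *Discrete models for the $p$-local homotopy theory of compact Lie groups and $p$-compact groups*, Geom. Topol. 11 (2007).

[BP] A. Borovik and B. Poizat, *Tores et $p$-groupes*, J. Symbolic Logic 55 (1990).

[Br] R. Bryant, *Groups with the minimal condition on centralizers*, J. Algebra 60 (1979).

[CG] A. Chermak and A. Gonzalez, *Discrete localities I*, arXiv:1702.02595, version of March 2022.

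[Ch1] A. Chermak, *Fusion systems and localities*, Acta Math. 211 (2013).

[Ch2] A. Chermak, *Discrete localities II*, arXiv:2203.11929.

[GL] G. Glauberman and J. Lynd, *Control of fixed points and existence and uniqueness of centric linking systems*, Invent. Math. 206 (2016).

[Gr] J. Grodal, *Higher limits via subgroup complexes*, Ann. of Math. 155 (2002).

[Hu] B. Huppert, *Endliche Gruppen I*, Springer, 1967.

[JM] S. Jackowski and J. McClure, *Homotopy decomposition of classifying spaces via elementary abelian subgroups*, Topology 31 (1992).

[JMO] S. Jackowski, J. McClure and B. Oliver, *Homotopy classification of self-maps of $BG$ via $G$-actions*, Ann. of Math. 135 (1992).

[LL] R. Levi and A. Libman, *Existence and uniqueness of classifying spaces for fusion systems over discrete $p$-toral groups*, J. London Math. Soc. 91 (2015).

[Mo] R. Molinier, *Control of fixed points over discrete $p$-toral groups, and existence and uniqueness of linking systems*, arXiv:1511.04291.

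[O1] B. Oliver, *Existence and uniqueness of linking systems: Chermak's proof via obstruction theory*, Acta Math. 211 (2013).

[O2] B. Oliver, *Limits over orbit categories of locally finite groups*, arXiv:2505.02488.

[RS] K. Roberts and S. Shpectorov, *On the definition of saturated fusion systems*, J. Group Theory 12 (2009).
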